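\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\f}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\bp}{\bar\psi}
\newcommand{\w}{\operatorname{w}}
\newcommand{\set}[2]{\{#1\,|\;#2\}}
\newcommand{\VHS}{Vitali-Hahn-Saks Theorem}

\begin{document}
\title[Controls in the Vitali-Hahn-Saks Theorem]{Comparison of projections
decides the noncommutative Vitali-Hahn-Saks Theorem for every control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The states, weights and submeasures on a von Neumann algebra or a
$C^\ast$-algebra which can serve as the control in the \VHS{} are
determined. A normal state with support $s$ can do so if, and only if,
the part of $s$ under the central support of $1-s$ is finite. For every
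control the best quantitative form of the theorem is found; only three
forms occur.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

The classical \VHS{} turns pointwise absolute continuity into uniform
absolute continuity. If a set $K$ of measures is relatively compact for
setwise convergence and each of its members is absolutely continuous with
respect to a control $\psi$, then one modulus of continuity serves for
all of $K$. Very little is required of the control. It may be infinite,
only finitely additive, or merely a submeasure (see \cite{Drewnowski} for
this setting).

For operator algebras the subject begins with Aarnes \cite{Aarnes} and
Akemann \cite{Akemann}. Brooks, Sait\^o and Wright obtained the theorem
under a strengthened form of absolute continuity (see e.g.\ \cite{BSW}).
With the ordinary notion, Chetcuti and Hamhalter proved it for faithful
normal states \cite{CH06}. They went on to show that it holds for
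\emph{all} normal states of a von Neumann algebra exactly when the
algebra is finite \cite{CH}, and they identified the $C^\ast$-algebras on
which the finitely additive version, the Brooks-Jewett Theorem, holds
for all states \cite{CH09}. These characterizations concern the algebra.
They do not decide whether the theorem holds for a given nonfaithful
state on an infinite algebra, and they do not treat infinite or
nonadditive controls.

In this paper we decide the question for each control separately. We
assume only that $\psi$ is monotone and subadditive. Such a control has a
null projection $q$ and a support $s=1-q$, and the \VHS{} fails precisely
when some nonzero projection under $q$ has equivalent copies under $s$ of
arbitrarily small measure (Theorem~\ref{main}). For a state, the theorem
therefore holds if, and only if, $s\,c(q)$ is finite, where $c(q)$ is the
central support of $q$. For a weight the condition is that, on a certain
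corner, it has a density with locally measurable inverse
(Theorem~\ref{weights}). We also dispense with compactness. For sets $K$
in the unit ball whose measure of weak noncompactness is at most
$\lambda$, the best bound for the defect of uniform absolute continuity
is $0$, $\lambda$ or $(1+\lambda)/2$, according to the control
(Theorem~\ref{sharp}). Finally, for an arbitrary state we describe the
individual sets $K$ for which the conclusion of the \VHS{} is true
(Theorem~\ref{sets}).

We now set up the notation. Standard facts on von Neumann algebras are
taken from \cite{KR,Takesaki}. Throughout, $M$ is a von Neumann algebra
on a Hilbert space $\mathcal H$, with predual $M_\ast$ and projection
lattice $P(M)$, and $A$ is a weak$^\ast$-dense $C^\ast$-subalgebra of
$M$. The case $A=M$ is the setting of \cite{CH}. The case $M=A^{\ast\ast}$,
in which $M_\ast=A^\ast$, covers all bounded functionals on an arbitrary
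$C^\ast$-algebra. We write $A_1^+$ for the set of positive contractions
in $A$, $c(p)$ for the central support of a projection $p$, and $\sim$,
$\precsim$ for the Murray-von Neumann relations. We put
$\omega_{\eta,\xi}(x)=(x\eta,\xi)$ and $\omega_\eta=\omega_{\eta,\eta}$.

A \emph{submeasure} on $A$ is a map $\psi:A^+\to[0,\infty]$ such that
$\psi(0)=0$ and
\[
\psi(a)\le\psi(a+b)\le\psi(a)+\psi(b)\qquad(a,b\in A^+).
\]
We shall often use that $a\le nb$, $n\in\mathbb N$, implies
$\psi(a)\le n\psi(b)$. Every weight is a submeasure. So is
$a\mapsto\|\Phi(a)\|$ for a positive linear map $\Phi$ between
$C^\ast$-algebras, and so is $a\mapsto\mu(\operatorname{supp}a)$ for a
classical submeasure $\mu$ on the projections of an abelian von Neumann
algebra. The \emph{envelope} of $\psi$ is
\[
\bp(x)=\sup_V\ \inf\set{\psi(a)}{a\in V\cap A^+}\qquad(x\in M^+),
\]
where $V$ runs over the $\sigma$-strong neighbourhoods of $x$. It is the
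largest $\sigma$-strongly lower semicontinuous function on $M^+$ which is
dominated by $\psi$ on $A^+$. If $\psi$ is a normal weight on $A=M$, then
$\bp=\psi$, because normal weights are weak$^\ast$ lower semicontinuous
\cite{Haagerup}.

For a locally convex space $X$, let $B_{ca}(M,X)$ be the space of bounded
linear maps $M\to X$ which are completely additive on projections; thus
$B_{ca}(M,\mathbb C)=M_\ast$. For $K\subset B_{ca}(M,X)$ we write
$K\ll_u\psi$ if to each neighbourhood $U$ of $0$ there corresponds
$\delta>0$ such that $Ta\in U$ for all $T\in K$ and all $a\in A_1^+$ with
$\psi(a)<\delta$. We write $K\ll_p\psi$ if $\{T\}\ll_u\psi$ for each
$T\in K$. The \emph{defect} of a bounded set $K\subset M_\ast$ is
\[
\Delta_\psi(K)=\inf_{\delta>0}\ \sup\set{|\f(a)|}{\f\in K,\ a\in A_1^+,\
\psi(a)<\delta},
\]
so that $K\ll_u\psi$ means $\Delta_\psi(K)=0$. (A related modulus for
finite traces is studied in \cite{HRS}.) When $A=M$ it suffices to test
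on projections, as is done in \cite{CH}; see Lemma~\ref{envelope}.

De Blasi's measure of weak noncompactness \cite{DeBlasi} of a bounded set
$K\subset M_\ast$ is
\[
\w(K)=\inf\Bigl\{\sup_{\f\in K}\operatorname{dist}(\f,L)\,\Big|\;
L\subset M_\ast\text{ weakly compact}\Bigr\}.
\]
It vanishes exactly on weakly relatively compact sets, and in $M_\ast$ it
agrees with two other standard measures of weak noncompactness
\cite{HKPP}. By Akemann's theorem \cite{Akemann}, a bounded
$\sigma$-strong$^\ast$ null sequence tends to zero uniformly on weakly
compact subsets of $M_\ast$. Hence
\begin{equation}\label{mackey}
\limsup_k\ \sup_{\f\in K}|\f(y_k)|\le\w(K)
\end{equation}
whenever $\|y_k\|\le1$ and $y_k\to0$ in the $\sigma$-strong$^\ast$
topology.

\section{Results}

In this section $\psi$ is a submeasure on $A$. We first show that nothing
is lost in passing to the envelope. Lower semicontinuous regularization
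is familiar from the theory of weights \cite{Combes,Haagerup}; the
following lemma provides the form we need.

\begin{lem}\label{envelope}
\begin{enumerate}[\rm(i)]
\item $\bp$ is a submeasure on $M$. It is a normal weight if $\psi$ is a
weight, and it belongs to $M_\ast^+$ if $\psi$ is a positive functional.
\item $\Delta_\psi(K)=\Delta_{\bp}(K)$ for every bounded
$K\subset M_\ast$.
\item If $A=M$, then $A_1^+$ may be replaced by $P(M)$ in the definition
of $\Delta_\psi(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bp(x)<r$. There is a net $(a_i)$ in $A^+$ with $\psi(a_i)<r$ and
$a_i\to x$ $\sigma$-strongly. Bounded continuous functions are strongly
continuous on self-adjoint operators \cite[Theorem II.4.7]{Takesaki}.
Replacing $a_i$ by $\min(a_i,\|x\|)$, we may thus assume that
$\|a_i\|\le\|x\|$. This gives $\Delta_{\bp}(K)\le\Delta_\psi(K)$. The
reverse inequality holds because $\bp\le\psi$ on $A^+$, and (ii) follows.

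Subadditivity of $\bp$ follows from the continuity of addition. Let
$0\le y\le x$, with $x$, $r$ and $(a_i)$ as above. Write
$y=x^{1/2}bx^{1/2}$ with $b\in M_1^+$, and use the Kaplansky Density
Theorem to choose $b_j\in A_1^+$ with $b_j\to b$ $\sigma$-strongly. The
elements $y_{ij}=a_i^{1/2}b_ja_i^{1/2}$ satisfy $0\le y_{ij}\le a_i$, and
$y_{ij}\to y$, $a_i-y_{ij}\to x-y$ $\sigma$-strongly. Hence
$\bp(y)\le r$, and so $\bp$ is monotone. If $\psi$ is a weight, then
$\psi(y_{ij})+\psi(a_i-y_{ij})<r$, whence $\bp(y)+\bp(x-y)\le r$. Thus
$\bp$ is additive. It is clearly homogeneous, and it is normal by lower
semicontinuity. If $\psi$ is a positive functional, then
$\bp(1)\le\|\psi\|$. This proves (i).

For $x\in M_1^+$ we have $x=\int_0^1\chi_{(\lambda,1]}(x)\,d\lambda$, and
$\chi_{(\lambda,1]}(x)\le nx$ when $\lambda\ge1/n$. Therefore
\[
|\f(x)|\le\|\f\|/n+\sup\set{|\f(p)|}{p\in P(M),\ \psi(p)\le n\psi(x)}
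\]
for all $\f\in M_\ast$ and $n\in\mathbb N$, which gives (iii).
\end{proof}

By the maximality of the envelope, if $\psi$ is a positive functional,
then $\bp$ is its normal part when $A=M$, and its normal extension when
$M=A^{\ast\ast}$.

\begin{lem}\label{null}
There is a projection $q\in M$ such that, for $x\in M^+$, $\bp(x)=0$ if,
and only if, $x\in qMq$. Put $s=1-q$. Then:
\begin{enumerate}[\rm(i)]
\item $\bp(sxs)\le2\bp(x)$ for all $x\in M^+$.
\item If $x_k\in M_1^+$ and $\bp(x_k)\to0$, then $sx_ks\to0$
$\sigma$-strongly.
\item A set $K\subset M_\ast$ satisfies $K\ll_p\psi$ if, and only if,
all its members vanish on $qMq$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F(\lambda)=\lambda/(1+\lambda)$. If $\bp(x)=0$, then
$\bp(F(nx))=0$ for all $n$, and so $\bp(\operatorname{supp}x)=0$ by lower
semicontinuity. Applying this to the sum of two null projections, we see
that the null projections are upward directed. Their supremum $q$ is null
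and has the stated property. Assertion (i) follows from
$sxs\le2x+2qxq$.

To prove (ii) it is enough, by passing to subsequences, to treat the case
$\sum_k\bp(x_k)<\infty$. Since $F$ is operator monotone, the elements
\[
b_n=\sup_{m\ge n}F(x_n+\dots+x_m)
\]
exist and decrease to some $b\in M_1^+$. As $F(\lambda)\le\lambda$, lower
semicontinuity gives $\bp(b)\le\bp(b_n)\le\sum_{k\ge n}\bp(x_k)$. So
$\bp(b)=0$ and $sbs=0$. Now $x_n\le2F(x_n)\le2b_n$, and therefore
$(sx_ns)^2\le sx_ns\le2sb_ns\downarrow0$.

Necessity in (iii) follows from Lemma~\ref{envelope}(ii). Conversely, let
$\f$ vanish on $qMq$ and let $(x_k)$ be as in (ii). Since
$(x_ks)^\ast(x_ks)\le sx_ks$, both $x_ks$ and $sx_k$ tend to zero in the
weak$^\ast$ topology. Hence $\f(x_k)=\f(x_ks)+\f(sx_kq)\to0$.
\end{proof}

The letters $q$ and $s$ keep this meaning from now on. We call $\psi$
\emph{admissible} if
\[
\inf\set{\bp(t)}{t\in P(M),\ t\le s,\ t\sim g}>0
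\]
for every nonzero projection $g\le q$. Here $\inf\emptyset=\infty$.

The proof for finite algebras in \cite{CH} splits an element into its
four corners with respect to $s$ and then uses the $\sigma$-strong
continuity of the involution on bounded sets. We keep the splitting. The
next two lemmas show that admissibility supplies all the continuity that
is needed.

\begin{lem}\label{comparison}
Let $(r_k)$ be a sequence of projections in $M$ which is not weak$^\ast$
null. Then there is a nonzero projection $g$ with the following property.
For each $n$ there are mutually orthogonal central projections $z_{n,k}$,
$k\ge n$, such that $g\precsim\sum_{k\ge n}z_{n,k}r_k$.
\end{lem}

\begin{proof}
Passing to a subsequence and to a direct summand, we may assume that $M$
is of type I, II or III, and that $\rho(r_k)\ge3\ep>0$ for all $k$, where
$\rho$ is a normal state. We claim that there are a projection $f$ and
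central projections $z_k$ such that
\begin{equation}\label{fz}
z_k\le c(f),\qquad z_kf\precsim z_kr_k,\qquad\rho(z_k)\ge\ep.
\end{equation}

In type I let $f$ be abelian with $c(f)=1$, and in type III let $f$ be
the support of $\rho$. In both cases $z_k=c(f)c(r_k)$ satisfies
\eqref{fz}. Indeed, $c(p)\le c(r)$ implies $p\precsim r$ if $p$ is
abelian, and also if $p$ is $\sigma$-finite and $r$ is properly infinite
\cite[Sections 6.3 and 6.4]{KR}.

In type II let $\tau$ be a faithful normal semifinite trace. By
Lemma~\ref{null}(iii), applied to $\tau$, there is $\delta>0$ such that
$\rho(p)<\ep$ for each projection $p$ with $\tau(p)<\delta$. Take a
projection $f_0$ with $\tau(f_0)<\infty$ and $\rho(1-f_0)<\ep$. Halving
it repeatedly, we obtain $f$ with $c(f)=c(f_0)$ and $\tau(f)<\delta$. The
Comparison Theorem gives central projections $z_k'$ with
\[
z_k'f\precsim z_k'r_k,\qquad(1-z_k')r_k\precsim(1-z_k')f.
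\]
Then $\rho((1-z_k')r_k)<\ep$, so $\rho(z_k')\ge2\ep$. Hence
$z_k=z_k'c(f)$ satisfies \eqref{fz}, and the claim is proved.

Put $z=\bigwedge_n\bigvee_{k\ge n}z_k$. Then $\rho(z)\ge\ep$ and
$z\le c(f)$, so $g=zf\ne0$. For fixed $n$ the projections
$z_{n,k}=zz_k\prod_{n\le j<k}(1-z_j)$ are mutually orthogonal with sum
$z$. Consequently
$g=\sum_{k\ge n}z_{n,k}f\precsim\sum_{k\ge n}z_{n,k}r_k$.
\end{proof}

\begin{lem}\label{corner}
Let $\psi$ be admissible. If $x_k\in M_1^+$ and $\bp(x_k)\to0$, then
$x_k-qx_kq\to0$ in the $\sigma$-strong$^\ast$ topology.
\end{lem}

\begin{proof}
Put $y_k=qx_ks$. Then $x_k-qx_kq=sx_ks+y_k+y_k^\ast$ and
$y_k^\ast y_k\le sx_ks$. By Lemma~\ref{null}, $sx_ks$ and $y_k$ tend to
zero $\sigma$-strongly, and $\bp(y_k^\ast y_k)\to0$. It remains to show
that $(y_ky_k^\ast)$ is weak$^\ast$ null. Fix $\ep>0$ and let
\[
t_k=\chi_{(\ep,1]}(y_k^\ast y_k)\le s,\qquad
r_k=\chi_{(\ep,1]}(y_ky_k^\ast)\le q.
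\]
Then $\bp(t_k)\to0$, and $t_k\sim r_k$ by the polar decomposition of
$y_k$. Since $y_ky_k^\ast\le r_k+\ep1$, it suffices to prove that $(r_k)$
is weak$^\ast$ null.

Suppose it is not. Pass to a subsequence which is still not weak$^\ast$
null and for which $\sum_k\bp(t_k)<\infty$. Let $g$ and $z_{n,k}$ be
given by Lemma~\ref{comparison}. As $g\precsim q$, we may assume that
$g\le q$. For every $n$ we have
$g\precsim\sum_{k\ge n}z_{n,k}t_k\le s$, while by lower semicontinuity
\[
\bp\Bigl(\sum_{k\ge n}z_{n,k}t_k\Bigr)\le\sum_{k\ge n}\bp(t_k)\to0
\qquad(n\to\infty).
\]
This contradicts admissibility.
\end{proof}

\begin{theo}\label{positive}
Let $\psi$ be admissible.
\begin{enumerate}[\rm(i)]
\item If $K\subset M_\ast$ is bounded and $K\ll_p\psi$, then
$\Delta_\psi(K)\le\w(K)$.
\item If $K$ is relatively compact in $B_{ca}(M,X)$ for pointwise
convergence on $M$ and $K\ll_p\psi$, then $K\ll_u\psi$.
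\end{enumerate}
\end{theo}

\begin{proof}
Let $x_k\in M_1^+$ and $\bp(x_k)\to0$. For $\f\in K$ we have
$\f(x_k)=\f(x_k-qx_kq)$, and $-1\le x_k-qx_kq\le1$. So (i) follows from
Lemma~\ref{corner}, \eqref{mackey} and Lemma~\ref{envelope}(ii).

We reduce (ii) to (i) in the manner of \cite{CH}. Let $U$ be a closed
absolutely convex neighbourhood of $0$ in $X$, with polar $U^0$. According
to \cite[Theorem 3.3]{CH06}, the compactness assumption on $K$ implies
that $K_U=\set{f\circ T}{f\in U^0,\ T\in K}$ is weakly relatively compact
in $M_\ast$. Clearly $K_U\ll_p\psi$, so $\Delta_\psi(K_U)=0$ by (i). Thus
there is $\delta>0$ such that $Ta\in U^{00}=U$ for all $T\in K$ and all
$a\in A_1^+$ with $\psi(a)<\delta$.
\end{proof}

The next construction develops the counterexample in
\cite[Proposition 2.2]{CH}, which corresponds to $\lambda=0$.

\begin{pr}\label{negative}
Suppose that $\psi$ is not admissible, and let $0\le\lambda\le1$. Then
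there is a sequence $K=(\f_k)$ of hermitian functionals in the unit ball
of $M_\ast$ such that
\[
K\ll_p\psi,\qquad\w(K)\le\lambda,\qquad
\Delta_\psi(K)\ge\frac{1+\lambda}2.
\]
For $\lambda=0$ the sequence is weakly null.
\end{pr}

\begin{proof}
There are a nonzero projection $g\le q$ and partial isometries $v_k$ with
$v_k^\ast v_k=g$, $t_k=v_kv_k^\ast\le s$ and $\bp(t_k)\to0$. Choose a
unit vector $\xi\in g\mathcal H$ and put $\xi_k=v_k\xi$. These unit
vectors are orthogonal to $\xi$. They tend to zero weakly, because
$\xi_k=t_k\xi_k$ and $t_k\to0$ strongly by Lemma~\ref{null}(ii). Set
\[
\alpha=\sqrt{\tfrac{1+\lambda}2},\quad\beta=\sqrt{\tfrac{1-\lambda}2},
\quad\eta_k=\beta\xi+\alpha\xi_k,\quad\zeta_k=\alpha\xi-\beta\xi_k,
\]
and define
\[
\f_k=\alpha^2\omega_{\eta_k}-\beta^2\omega_{\zeta_k}
=\alpha\beta(\omega_{\xi,\xi_k}+\omega_{\xi_k,\xi})+\lambda\omega_{\xi_k}.
\]
The first expression shows that $\f_k$ is hermitian and $\|\f_k\|\le1$.
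The second shows that $\f_k$ vanishes on $qMq$ and that
$\f_k-\lambda\omega_{\xi_k}\to0$ weakly. Hence $K\ll_p\psi$ and
$\w(K)\le\lambda$.

Let $u_k=\beta g+\alpha v_k$. Since $gv_k=0$, we have $u_k^\ast u_k=g$.
So $p_k=u_ku_k^\ast$ is a projection under $g+t_k$, and
$\bp(p_k)\le\bp(t_k)\to0$. Moreover $u_k\xi=\eta_k$ and
$u_k^\ast\zeta_k=0$. Therefore $\f_k(p_k)=\alpha^2=(1+\lambda)/2$ for all
$k$.
\end{proof}

Theorem~\ref{positive} and Proposition~\ref{negative} together give the
characterization.

\begin{theo}\label{main}
For a submeasure $\psi$ on $A$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\psi$ is admissible.
\item For every locally convex space $X$ and every pointwise relatively
compact $K\subset B_{ca}(M,X)$, $K\ll_p\psi$ implies $K\ll_u\psi$.
\item For every weakly relatively compact $K\subset M_\ast$,
$K\ll_p\psi$ implies $K\ll_u\psi$.
\item The implication in {\rm(iii)} holds for weakly null sequences of
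hermitian functionals.
\end{enumerate}
\end{theo}

If $M$ is finite, then every submeasure is admissible. Indeed, if
$g\sim t_k\le s$ and $\bp(t_k)\to0$, then $(t_k)$ is weak$^\ast$ null by
Lemma~\ref{null}(ii). The centre-valued trace is normal, faithful and
takes the same value at $g$ and $t_k$, so $g=0$. Thus
\cite[Theorem 2.1]{CH} remains true for controls which are neither
finite, nor normal, nor additive.

We next determine the best possible estimate of the defect.

\begin{theo}\label{sharp}
Put $m=\inf\set{\bp(t)}{t\in P(M),\ 0\ne t\le s}$. For
$0\le\lambda\le1$ let $D_\psi(\lambda)$ be the supremum of
$\Delta_\psi(K)$ over all nonempty subsets $K$ of the unit ball of
$M_\ast$ with $K\ll_p\psi$ and $\w(K)\le\lambda$. The supremum is
attained, and
\[
D_\psi(\lambda)=
\begin{cases}
0&\text{if }m>0,\\
\lambda&\text{if $m=0$ and $\psi$ is admissible},\\
(1+\lambda)/2&\text{if $\psi$ is not admissible}.
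\end{cases}
\]
\end{theo}

\begin{proof}
Let $K$ be such a set, and let $x_k\in M_1^+$ with $\bp(x_k)\to0$. Fix
$\ep>0$ and put $t_k=\chi_{(\ep^2,1]}(sx_ks)$ and $p_k=q+t_k$. By
Lemma~\ref{null}, $\bp(t_k)\to0$ and $t_k\to0$ $\sigma$-strongly. Since
\[
\|x_k(1-p_k)\|^2\le\|(s-t_k)x_k(s-t_k)\|\le\ep^2,
\]
we have $\|x_k-p_kx_kp_k\|\le2\ep$. If $m>0$, then $p_k=q$ for large $k$,
and so $|\f(x_k)|\le2\ep$ for all $\f\in K$. Hence $\Delta_\psi(K)=0$ in
this case. In general,
\[
p_kx_kp_k=\tfrac12\,p_k(2x_k-1)p_k+\tfrac12\,q+\tfrac12\,t_k,
\]
so that $|\f(x_k)|\le2\ep+\frac12+\frac12|\f(t_k)|$ for $\f\in K$. By
\eqref{mackey}, $\Delta_\psi(K)\le(1+\lambda)/2$. Together with
Proposition~\ref{negative} this settles the third case.

In the second case $D_\psi(\lambda)\le\lambda$ by
Theorem~\ref{positive}. Choose nonzero projections $e_k\le s$ with
$\bp(e_k)\to0$, and normal states $\rho_k$ with $\rho_k(e_k)=1$. The set
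$\set{\lambda\rho_k}{k\in\mathbb N}$ attains the bound.
\end{proof}

For weights, admissibility can be read off from the spectrum of a
density. Let $\psi$ be a weight on $A$ and put
\[
d=c(q)\cdot\sup\set{t\in P(M)}{t\le s,\ \bp(t)<\infty},\qquad N=dMd.
\]
The restriction of $\bp$ to $N$ is a faithful normal weight. It is
semifinite, because $d$ is a supremum of projections of finite weight. If
$N$ carries a faithful normal semifinite trace $\tau$, then
$\bp|_N=\tau(h\,\cdot)$ for a unique injective positive self-adjoint
operator $h$ affiliated with $N$ \cite{PT}. The operator $h^{-1}$ is
\emph{locally measurable} (see \cite{Yeadon}) if there are central
projections $z_n\uparrow d$ of $N$ such that $z_n\chi_{(0,1/n)}(h)$ is
finite for each $n$. Local measurability conditions on densities appear
in Trunov's work on locally finite and regular weights \cite{Trunov}.

\begin{theo}\label{weights}
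A weight $\psi$ on $A$ is admissible if, and only if, $N$ is semifinite
and $h^{-1}$ is locally measurable. Here $\tau$ may be any faithful normal
semifinite trace on $N$, and the condition is regarded as satisfied when
$d=0$.
\end{theo}

\begin{proof}
We first observe that $\psi$ is admissible if, and only if,
\begin{equation}\label{inN}
\inf\set{\bp(t)}{t\in P(N),\ t\sim g}>0\quad\text{for all nonzero }
g\in P(N).
\end{equation}
Indeed, a projection $t\le s$ with $\bp(t)<\infty$ and $t\precsim q$ lies
in $N$, so \eqref{inN} implies admissibility. Conversely, a nonzero
$g\in P(N)$ lies under $c(q)$, and hence has a nonzero subprojection
equivalent to some $g'\le q$. Every copy of $g$ contains a copy of $g'$,
so admissibility implies \eqref{inN}. The rest of the proof takes place
in $N$.

Assume \eqref{inN}. A nonzero type III summand of $N$ would contain a
nonzero projection $g$ with $\bp(g)<\infty$. Writing $g=\sum_{k=1}^\infty
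t_k$ with $t_k\sim g$, we would get $\bp(t_k)\to0$. So $N$ is semifinite.
Fix $\tau$, put $e_n=\chi_{(0,1/n)}(h)$, and let $z_n$ be the largest
central projection for which $z_ne_n$ is finite. The sequence $(z_n)$
increases. Suppose that its supremum is not $d$, and take a nonzero
projection $g\le d-\sup_nz_n$ with $\tau(g)<\infty$. Given $n$, choose a
central projection $z$ with $ze_n\precsim zg$ and
$(d-z)g\precsim(d-z)e_n$. Then $ze_n$ is finite, so $z\le z_n$ and
$zg=0$. Hence $g\sim t_n$ for some $t_n\le e_n$, and
$\bp(t_n)\le\tau(g)/n$. This contradicts \eqref{inN}. Thus $h^{-1}$ is
locally measurable.

Conversely, let $N$ be semifinite, let $e_n=\chi_{(0,1/n)}(h)$, and let
$z_n\uparrow d$ be central projections with $z_ne_n$ finite. Suppose that
$0\ne g\sim t_k$ and $\bp(t_k)\to0$. Fix $n$ such that $z'=z_nc(g)\ne0$.
There is a nonzero central projection $z\le z'$ with $\tau(ze_n)<\infty$.
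This is clear if $z'e_n=0$. Otherwise take a nonzero projection
$p\le z'e_n$ of finite trace. A maximal orthogonal family of copies of
$p$ under $z'e_n$ is finite, and by comparison its remainder $r$
satisfies $zr\precsim zp$ for some nonzero central $z\le z'$; this $z$
will do. Now $zg\ne0$ and $d-e_n\le nh$, so
\[
0<\tau(zg)=\tau(zt_k)\le\tau(ze_nt_ke_n)+n\,\bp(t_k).
\]
The right-hand side tends to zero, since $x\mapsto\tau(ze_nxe_n)$ is a
normal functional and $(t_k)$ is weak$^\ast$ null by
Lemma~\ref{null}(ii). This contradiction proves \eqref{inN}.
\end{proof}

\begin{cor}\label{states}
A positive functional $\psi$ on $A$ satisfies the conditions of
Theorem~\ref{main} if, and only if, the projection $s\,c(1-s)$ is finite,
where $s$ is the support of $\bp$.
\end{cor}

\begin{proof}
Here $d=s\,c(q)$. If $d$ is finite, Theorem~\ref{weights} applies with
$z_n=d$. Otherwise $N$ contains an infinite orthogonal sequence $(t_k)$
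of equivalent nonzero projections. Then $\sum_k\bp(t_k)<\infty$, and
\eqref{inN} fails.
\end{proof}

Thus a normal state on a factor obeys the \VHS{} exactly when it is
faithful or has finite support. On a type III algebra it does so exactly
when its support is central. Weights behave differently. If $h$ is a
positive self-adjoint operator on $\mathcal H$, then by
Theorem~\ref{weights} the weight $\operatorname{Tr}(h\,\cdot)$ on
$B(\mathcal H)$ is admissible if, and only if, $h$ is injective or has
closed range. In particular, $h$ may be any projection.

With $M=A^{\ast\ast}$, Corollary~\ref{states} shows that on any
$C^\ast$-algebra all pure states and all tracial states are admissible,
since their supports are minimal and central, respectively. If $A$ is
itself a von Neumann algebra, then weak$^\ast$ convergent sequences in
$A^\ast$ converge weakly \cite{Pfitzner}. So Theorem~\ref{main} also
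decides the Brooks-Jewett problem of \cite{CH09} for each control on $A$:
the implication from $K\ll_p\psi$ to $K\ll_u\psi$ holds for all pointwise
convergent sequences $K$ in $A^\ast$ if, and only if, $\psi$ is
admissible relative to $A^{\ast\ast}$.

When $\psi$ is not admissible, one may still ask which sets are uniformly
absolutely continuous. Sait\^o \cite{Saito} showed that, on infinite
algebras, taking absolute values can destroy weak compactness, and this
phenomenon was related to the \VHS{} in \cite{CH,Hamhalter}. We show that
it is the only obstruction, provided that the absolute value is taken of
the off-diagonal corner. For hermitian $\f\in M_\ast$ let $\f^\sharp$ be
the absolute value of the functional $x\mapsto\f(sxq)$. Our convention is
that of \cite{Takesaki}: for $\theta\in M_\ast$ there is a partial
isometry $u$ with $\theta(x)=|\theta|(xu)$ and
$|\theta|(x)=\theta(xu^\ast)$. In particular $\f^\sharp(q)=0$. For
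$K\subset M_\ast$ let $K^h$ consist of the hermitian parts of the
functionals $\gamma\f$, where $\f\in K$ and $|\gamma|=1$, and put
\[
K^\sharp=\set{\f^\sharp}{\f\in K^h}.
\]
We need one more lemma. Its commutative counterpart is the known formula
for De Blasi's measure in $L^1$ (see \cite[Section 7]{KKS}).

\begin{lem}\label{deblasi}
Let $\psi$ be a positive functional. If $L\subset M_\ast^+$ is bounded
and $L\ll_p\psi$, then $\Delta_\psi(L)=\w(L)$.
\end{lem}

\begin{proof}
Each $\rho\in L$ satisfies $\rho(x)=\rho(sxs)$. So
$\Delta_\psi(L)\le\w(L)$ by Lemma~\ref{null}(ii) and \eqref{mackey}.

Let $r>\Delta_\psi(L)$. As $L$ is bounded, there is $n$ such that
$\rho(x)\le r+n\bp(x)$ for all $\rho\in L$ and $x\in M_1^+$. Fix
$\rho\in L$ and let $\mu$ be the positive part of $\rho-n\bp$. Then
$\|\mu\|\le r$ and $\rho\le\mu+n\bp$. Let $\pi$ be the direct sum of the
GNS representations of $\mu$ and $n\bp$, with respective cyclic vectors
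$\eta$ and $\zeta$. There is a positive contraction $b\in\pi(M)'$ with
$\rho(x)=(\pi(x)b(\eta+\zeta),\eta+\zeta)$. The functional
\[
\nu(x)=\rho(x)-(\pi(x)b\eta,\eta)
=(b\pi(x)\zeta,\eta+\zeta)+(b\eta,\pi(x^\ast)\zeta)
\]
satisfies $\|\rho-\nu\|\le r$ and
\[
|\nu(x)|\le C\bigl(\bp(x^\ast x)^{1/2}+\bp(xx^\ast)^{1/2}\bigr)
\qquad(x\in M),
\]
with $C$ independent of $\rho$. The dual of $M$ in the
$\sigma$-strong$^\ast$ topology is $M_\ast$. By the Alaoglu-Bourbaki
Theorem, the functionals obeying the last inequality therefore form a
weakly compact subset of $M_\ast$. Hence $\w(L)\le r$.
\end{proof}

\begin{theo}\label{sets}
Let $\psi$ be a positive functional on $A$, and let $K\subset M_\ast$ be
bounded with $K\ll_p\psi$. Then $K\ll_u\psi$ if, and only if, both $K$
and $K^\sharp$ are weakly relatively compact. Moreover, if $K$ is weakly
relatively compact and lies in the unit ball, then
\begin{equation}\label{twosided}
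\w(K^\sharp)\le\Delta_\psi(K)\le\sqrt{\w(K^\sharp)/2}.
\end{equation}
\end{theo}

\begin{proof}
A bounded set which is uniformly absolutely continuous with respect to a
normal positive functional is weakly relatively compact \cite{Akemann},
\cite[Theorem III.5.4]{Takesaki}. In view of Lemma~\ref{envelope}, it is
thus enough to prove \eqref{twosided}. The set $K^h$ is weakly relatively
compact, lies in the unit ball and vanishes on $qMq$, and
$\Delta_\psi(K^h)=\Delta_\psi(K)$. By Lemma~\ref{deblasi},
$\w(K^\sharp)=\Delta_\psi(K^\sharp)$. By Lemma~\ref{null}(ii) and
\eqref{mackey},
\begin{equation}\label{diag}
\sup_{\f\in K^h}|\f(sxs)|\to0\qquad\text{as }\bp(x)\to0,\ x\in M_1^+.
\end{equation}

Let $\f\in K^h$, let $u$ be the partial isometry in the polar
decomposition of $x\mapsto\f(sxq)$, and put $v=qus$. Since
$\f^\sharp(q)=0$,
\[
\f(sxq)=\f^\sharp(sxv),\qquad\f^\sharp(x)=\f(sxv^\ast)\qquad(x\in M).
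\]
As $\|v+v^\ast\|\le1$, it follows that
$\|\f^\sharp\|=\f(v^\ast)=\frac12\f(v+v^\ast)\le\frac12$.

For $x\in M_1^+$ put $x'=\frac12(s+v)x(s+v)^\ast$. Since
$(s+v)^\ast(s+v)=s+v^\ast v\le2$, we have $x'\in M_1^+$. Further,
$x'\le sxs+vxv^\ast$ and $vxv^\ast\in qMq$, so $\bp(x')\le2\bp(x)$.
Finally,
\[
\f(x')=\tfrac12\f(sxs)+\f^\sharp(x).
\]
With \eqref{diag} this gives $\Delta_\psi(K^\sharp)\le\Delta_\psi(K)$.

For the other inequality put $y=2sxv=s(2x-1)v$. Then $\|y\|\le1$ and
$yy^\ast\le4sxs$, so $\bp(yy^\ast)\le8\bp(x)$. We have
$\f(x)=\f(sxs)+\operatorname{Re}\f^\sharp(y)$, and the Cauchy-Schwarz
inequality yields
\[
|\f(x)|\le|\f(sxs)|+\bigl(\tfrac12\f^\sharp(yy^\ast)\bigr)^{1/2}.
\]
With \eqref{diag} this gives
$\Delta_\psi(K)\le(\Delta_\psi(K^\sharp)/2)^{1/2}$.
\end{proof}

Neither bound in \eqref{twosided} can be improved. Let $(\xi_n)_{n\ge0}$
be an orthonormal basis of $\mathcal H$, let $A=M=B(\mathcal H)$, and let
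$\psi=\sum_{n\ge1}2^{-n}\omega_{\xi_n}$. Take $\alpha\ge0$ and $\beta>0$
with $\alpha^2+\beta^2\le1$, and put $\eta_k=\alpha\xi_1+\beta\xi_k$ for
$k\ge2$. Let $K$ consist of the hermitian parts $\f_k$ of
$\omega_{\xi_0,\eta_k}$. Then
$\f_k^\sharp=\omega_{\eta_k}/(2\|\eta_k\|)$, and
\[
\Delta_\psi(K)=\frac\beta2,\qquad
\w(K^\sharp)=\frac{\beta^2}{2\sqrt{\alpha^2+\beta^2}}.
\]
The lower bound is attained when $\alpha=0$, and the upper bound when
$\alpha^2+\beta^2=1$.

\begin{thebibliography}{99}

\bibitem{Aarnes} J.~F. Aarnes, \emph{The Vitali-Hahn-Saks theorem for von
Neumann algebras}, Math. Scand. \textbf{18} (1966), 87--92.

\bibitem{Akemann} C.~A. Akemann, \emph{The dual space of an operator
algebra}, Trans. Amer. Math. Soc. \textbf{126} (1967), 286--302.

\bibitem{BSW} J.~K. Brooks, K. Sait\^o and J.~D.~M. Wright, \emph{When
absolute continuity on $C^\ast$-algebras is automatically uniform},
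Q. J. Math. \textbf{55} (2004), 31--40.

\bibitem{CH06} E. Chetcuti and J. Hamhalter, \emph{Vitali-Hahn-Saks
theorem for vector measures on operator algebras}, Q. J. Math.
\textbf{57} (2006), 479--493.

\bibitem{CH} E. Chetcuti and J. Hamhalter, \emph{Noncommutative
Vitali-Hahn-Saks Theorem holds precisely for finite $W^\ast$-algebras},
arXiv:0711.0135.

\bibitem{CH09} E. Chetcuti and J. Hamhalter, \emph{A noncommutative
Brooks-Jewett theorem}, J. Math. Anal. Appl. \textbf{355} (2009),
839--845.

\bibitem{Combes} F. Combes, \emph{Poids sur une $C^\ast$-alg\`ebre},
J. Math. Pures Appl. \textbf{47} (1968), 57--100.

\bibitem{DeBlasi} F.~S. De Blasi, \emph{On a property of the unit sphere
in a Banach space}, Bull. Math. Soc. Sci. Math. R. S. Roumanie
\textbf{21} (1977), 259--262.

\bibitem{Drewnowski} L. Drewnowski, \emph{Topological rings of sets,
continuous set functions, integration. I, II}, Bull. Acad. Polon. Sci.
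S\'er. Sci. Math. Astronom. Phys. \textbf{20} (1972), 269--286.

\bibitem{Haagerup} U. Haagerup, \emph{Normal weights on
$W^\ast$-algebras}, J. Funct. Anal. \textbf{19} (1975), 302--317.

\bibitem{HRS} U. Haagerup, H.~P. Rosenthal and F.~A. Sukochev,
\emph{Banach embedding properties of non-commutative $L^p$-spaces},
Mem. Amer. Math. Soc. \textbf{163} (2003), no.~776.

\bibitem{Hamhalter} J. Hamhalter, \emph{Absolute continuity and
noncommutative measure theory}, Internat. J. Theoret. Phys. \textbf{49}
(2010).

\bibitem{HKPP} J. Hamhalter, O.~F.~K. Kalenda, A.~M. Peralta and
H. Pfitzner, \emph{Measures of weak non-compactness in preduals of von
Neumann algebras and JBW$^\ast$-triples}, J. Funct. Anal. \textbf{278}
(2020); arXiv:1901.08056.

\bibitem{KKS} M. Ka\v cena, O.~F.~K. Kalenda and J. Spurn\'y,
\emph{Quantitative Dunford-Pettis property}, Adv. Math. \textbf{234}
(2013), 488--527.

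\bibitem{KR} R.~V. Kadison and J.~R. Ringrose, \emph{Fundamentals of the
Theory of Operator Algebras, Vol. II}, Academic Press, 1986.

\bibitem{PT} G.~K. Pedersen and M. Takesaki, \emph{The Radon-Nikodym
theorem for von Neumann algebras}, Acta Math. \textbf{130} (1973),
53--87.

\bibitem{Pfitzner} H. Pfitzner, \emph{Weak compactness in the dual of a
$C^\ast$-algebra is determined commutatively}, Math. Ann. \textbf{298}
(1994), 349--371.

\bibitem{Saito} K. Sait\^o, \emph{On the preduals of $W^\ast$-algebras},
T\^ohoku Math. J. \textbf{19} (1967), 324--331.

\bibitem{Takesaki} M. Takesaki, \emph{Theory of Operator Algebras I},
Springer, 1979.

\bibitem{Trunov} N.~V. Trunov, \emph{On the theory of normal weights on
von Neumann algebras}, Soviet Math. (Iz. VUZ) \textbf{26} (1982), no.~8,
72--84.

\bibitem{Yeadon} F.~J. Yeadon, \emph{Convergence of measurable
operators}, Proc. Cambridge Philos. Soc. \textbf{74} (1973), 257--268.

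\end{thebibliography}
\end{document}
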